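# EMBEDDING STEIN SURFACES IN FIBER SUMS OF PLANE PENCILS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of a theorem of Akbulut and Ozbagci: (1) Every compact Stein surface embeds in a symplectic Lefschetz fibration over $S^2$. (2) The complement of a section and a regular fiber in a relatively minimal Lefschetz fibration over $S^2$ is Stein. The embedding comes from one Gaussian integral. It needs no fibration on the Stein surface, no open book, and no generators or relations of mapping class groups. Our proof of (2) allows separating vanishing cycles.

## 0. INTRODUCTION

Akbulut and Ozbagci deduced both halves of their theorem [AO2, Theorem 1] from the equivalence between compact Stein surfaces and PALFs. A PALF is a positive Lefschetz fibration over $D^2$ with bounded fibers and homologically nontrivial vanishing cycles. Most of the work lies in that equivalence. PALFs have been constructed from branched covers [LP], torus knot fibrations [AO1], contact cell decompositions [AA], quantitative transversality [GP] and, most recently, grid diagrams and Kirby calculus [T]. In [AO2] the PALF is then closed up using Dehn twist generators and the chain relation. The earlier embedding theorem of Lisca and Matić [LM] rests instead on algebraic approximation of Stein manifolds. See [O] for a survey.

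We do not fiber the Stein surface at all. We put its 0-handle in $\mathbb{C}P^2$ as the unit ball and write down a function with a level curve running alongside the Legendrian attaching link. Short annuli join the link to this curve. After fiber sums, Lefschetz thimbles complete the annuli to the cores of the 2-handles. This is done in Section 1. In Section 2 we prove the converse by writing down a contact form, without convex surface theory.

Integrating a holomorphic kernel along a Legendrian curve is an idea from peak interpolation, due to Nagel (see [R]). Gaussian versions appear in [BPU] and [AGM], and pencils adapted to Lagrangians in [AMP]. Rudolph related Legendrian links to complex curves tangent to the sphere (see [B]). Our contribution is to use this idea in place of the PALF theorem.

Manifolds are connected and oriented, and Lefschetz fibrations are positive. As in [AO2], embeddings are smooth and preserve orientation. Write $H_k=\natural_k S^1\times B^3$. A *Legendrian handle* is a 2-handle attached along a Legendrian knot with framing one less than the contact framing. We quote four standard facts, which also underlie the original proof.

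**(I)** A compact 4-manifold admits a Stein structure if and only if it is obtained from some $H_k$ by attaching Legendrian handles along a link in the standard contact structure on $\partial H_k$ ([E1], [G]).

**(II)** Attaching a Legendrian handle to a strong symplectic filling gives a strong filling, and changes the contact boundary only near the attaching circle [W]. A fillable contact structure on $\partial H_k$, $k\ge0$, is tight, hence isotopic to the standard one ([E2], [Ge]).

**(III)** Passing a Lefschetz critical value attaches a 2-handle along the vanishing cycle, with framing $-1$ relative to the fiber. Its core is the thimble, which thus has normal Euler number $-1$ relative to the fiber framing [GS, §8.2].

**(IV)** A Lefschetz fibration over $S^2$ of genus at least 2 has a symplectic form with symplectic fibers [GS, Theorem 10.2.18].

## 1. STEIN SURFACES IN FIBER SUMS

For $d\ge4$, let $Z_d\to S^2$ be the Lefschetz fibration obtained by blowing up the base points of a generic pencil of plane curves of degree $d$. Its genus is $g_d=(d-1)(d-2)/2$. Its $3(d-1)^2$ singular fibers are irreducible, because reducible curves have codimension $d-1>1$. So its vanishing cycles are nonseparating.

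**Theorem 1.** (1) *Let $X$ be a compact Stein surface with boundary. For every large $d$, $X$ embeds in a fiber sum of copies of $Z_d$. This is a symplectic Lefschetz fibration over $S^2$, and in particular a closed symplectic 4-manifold. If a PALF on $X$ is given, the fibration can be chosen to extend it.*

(2) *Let $Z\to S^2$ be a Lefschetz fibration with a section, such that no fiber contains a $(-1)$-sphere disjoint from the section. Then the complement of an open regular neighborhood of the section and a regular fiber admits a Stein structure.*

The hypothesis on spheres holds for every relatively minimal fibration. It is not stated in [AO2], but it is necessary (Remark 2). We prove (1) here and (2) in the next section.

*Proof of (1).* We begin with the only property of fiber sums that we need. It is a geometric form of the conjugation argument which [AO2] credits to I. Smith.

**Lemma 2.** *Let $c_1,\dots,c_m$ be nonseparating simple closed curves on a closed surface $C$ of genus $g_d$. Let $D$ be a disk and $b\in\partial D$. In a suitable fiber sum of $C\times D$ with $m$ copies of $Z_d$, the $c_i\times\{b\}$ are, in order, the vanishing cycles of $m$ arcs which meet only at $b$.*

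*Proof.* Join $b$ by such arcs to $m$ disjoint small disks in $D$. Sum with $Z_d$ at the $i$-th disk, identifying the fibers so that a vanishing cycle of $Z_d$ goes to $c_i$. This is possible by the classification of surfaces. Prolong the $i$-th arc to the corresponding critical value. □

This already settles the last sentence of (1). Glue a connected surface to the fiber of the given PALF, along its whole boundary, to get $C$ of genus $g_d$. The vanishing cycles become nonseparating. Apply Lemma 2 inside $C\times S^2$. The part over a neighborhood of the arcs contains the PALF as a subfibration. From now on no PALF is given.

We may assume that $X$ has no 1-handles. Indeed, write $X$ as in (I), with attaching link $L$. Enlarge $X$ by $k$ more Legendrian handles, attached away from $L$ along circles which cancel the 1-handles. Together with $H_k$ they form a 4-ball, and by (II) $L$ is Legendrian in the standard contact structure on its boundary.

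So let $X$ be the unit ball $B\subset\mathbb C^2$ with Legendrian handles attached along $L=L_1\cup\dots\cup L_m\subset S^3$. Fix an open tubular neighborhood $U$ of $L$ in $\mathbb C^2$. Using the Hermitian product and arc length, define the entire function

$$f(z)=\sqrt{\frac N{2\pi}}\int_L e^{N(\langle z,w\rangle-1)}\,|dw|.$$

Given $R\geq 1$, let $\Delta=\{\zeta\in\mathbb C:|\zeta|\le R+2\}$, and let $B'$ be the closed ball of radius $e^{(R+2)/N}$.

**Lemma 3.** *There is $R\ge1$ such that, for all large $N$:*

(a) *$\Phi(z,\zeta)=e^{\zeta/N}z$ embeds $L\times\Delta$ in $U\cap B'$;*

(b) *$|f|<e^R$ on $B\cup(B'\setminus U)$;*

(c) *$f\circ\Phi=e^{\zeta+u(z,\zeta)}$ with $|u|<1/4$ on $L\times\Delta$.*

*Proof.* Let $\gamma$ parametrize a component of $L$ by arc length. Since $\gamma$ lies in $S^3$ and is Legendrian,
$$\langle\gamma,\gamma'\rangle=0,\qquad\text{and hence}\qquad\langle\gamma,\gamma''\rangle=-1.\tag{$*$}$$
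In particular $L$ is orthogonal at $z$ to the line $\mathbb Cz$. This gives (a), for any $R$, by the tubular neighborhood theorem.

The integrand has modulus
$$e^{N(|z|^2-1)/2}\,e^{-N|z-w|^2/2}.$$
Take $\gamma(0)$ to be a point of the component nearest to $z$, and let $|t|$ be at most half its length. Then
$$|z-\gamma(t)|\ge\tfrac12|\gamma(t)-\gamma(0)|\ge\kappa|t|,$$
where $\kappa>0$ depends only on $L$. So $|f|\le m/\kappa$ on $B$. Fix $R\ge1$ with $e^R>m/\kappa$. On $B'$ the first factor is bounded independently of $N\geq1$, and outside $U$ the second is exponentially small. This gives (b).

For (c), let $z=\gamma(0)$. By $(*)$, $\langle z,\gamma(t)\rangle=1-t^2/2+O(t^3)$. Substitute $t=s/\sqrt N$. The integrand of $f(e^{\zeta/N}z)$ tends to $e^{\zeta-s^2/2}$, uniformly for $(z,\zeta)\in L\times\Delta$ and bounded $s$. It is dominated by a constant times $e^{-\kappa^2s^2/2}$. The other components contribute exponentially little. Hence $f\circ\Phi\to e^\zeta$ uniformly. □

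Fix such $R$ and $N$. Call a function $h$, holomorphic near $B'$, *good* if it satisfies (b) and (c). This condition is open in the uniform norm on $B'$.

A good function gives annuli as follows. By Rouché's theorem, the equation $\zeta+u(z,\zeta)=R$ has exactly one root $\zeta(z)$ in $|\zeta-R|<1$. The root is simple, hence smooth in $z$, and $|\zeta(z)-R|<1/4$. Put
$$A_i=\{\Phi(z,s\zeta(z)):z\in L_i,\ 0\le s\le1\}.$$
These are disjoint embedded annuli. The annulus $A_i$ meets $B$ only in $L_i$, leaves it transversally, and ends on a circle $c_i\subset\{h=e^R\}$. Cauchy's estimate gives $|u_\zeta|\le1/4$ for $|\zeta|\le R+1$, so along $A_i$
$$\frac{\partial}{\partial s}\log|h|=\operatorname{Re}\big((1+u_\zeta)\,\zeta(z)\big)\ge\left(R-\tfrac14\right)-\tfrac14\left(R+\tfrac14\right)>0.\tag{$**$}$$

**Lemma 4.** *For every large $d$ there is a generic pencil $h=P/Q$ of degree $d$, with $Q\neq0$ on $B'$, such that $h$ is good, the projective curve $C=\{P=e^RQ\}$ is smooth, and each $c_i$ is nonseparating in $C$.*

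*Proof.* Truncate the Taylor series of $f$ and perturb it. This gives a good polynomial $P_0$ of degree $d-1$ for which the projective closure $C_0$ of $\{P_0=e^R\}$ is smooth and transverse to the line at infinity $\ell$.

Consider the circle $c_i$ defined by $P_0$. Every component of $C_0\setminus c_i$ meets $\ell$. Otherwise $c_i$ bounds a compact piece of $C_0\cap\mathbb C^2$. That piece lies in $B'$ by the maximum principle, and hence in $U$ by (b). But $c_i$ is homologous in $U$ to $L_i$, which is nonzero in $H_1(U)$. Therefore $(C_0\cup\ell)\setminus c_i$ is connected.

Now take a generic pair $(P,Q)$ of polynomials of degree $d$ close to $(P_0,1)$. Then $P/Q$ is good and its circles are $C^1$-close to those of $P_0$. The curve $C$ is a small smoothing of the degree $d$ nodal curve $C_0\cup\ell$. Smoothing replaces a neighborhood of each node by an annulus, so $C\setminus c_i$ is still connected. □

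Blow up the base points of this pencil, all of which lie outside $B'$, to get $h:Z_d\to S^2$. Let $D$ be a small round disk of regular values, externally tangent to $\{|t|\le e^R\}$ at $b=e^R$. By (b) and $(**)$, the set $B\cup\bigcup A_i$ meets $h^{-1}(D)\cong C\times D$ only in the circles $c_i$. There the annuli are transverse to $Y=h^{-1}(\partial D)$.

Replace $h^{-1}(D)$ by the fiber sum of Lemma 2, and call the resulting closed fibration $\tilde X$. Each $c_i$ now bounds a thimble $T_i$ in the new piece. The thimbles are disjoint, since the $c_i$ are disjoint and the arcs meet only at $b$. After smoothing along $c_i$, the $A_i\cup T_i$ are disjoint disks in $\tilde X\setminus\operatorname{int}B$ bounded by the $L_i$. Their tubular neighborhoods are 2-handles attached to $B$.

It remains to find the framings. Choose a vector field $v$ along $A_i$ which is tangent to the solid torus $V=\Phi(L_i\times\Delta)$, nowhere tangent to $A_i$, and tangent to $S^3$ and $Y$ at the two ends.

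- Along $L_i$, the plane $TV\cap TS^3$ is spanned by $TL_i$ and the Hopf direction $\sqrt{-1}\,z$. So $v$ is transverse to the contact planes and gives the contact framing.
- Along $c_i$, the map $h|_V$ is a submersion, so $TV\cap TC=Tc_i$. So $v$ is transverse to $C$ in $Y$ and gives the fiber framing.

By (III), the disk $A_i\cup T_i$ has normal Euler number $-1$ relative to the contact framing of $L_i$. Thus the 2-handles have the framings of Legendrian handles, and their union with $B$ is $X$. Finally, $\tilde X$ is symplectic by (IV). □

*Remark* 1. For example, let $L=S^3\cap\mathbb R^2$ be the Legendrian unknot with $tb=-1$. Then $f$ is a function of $z_1^2+z_2^2$. Its annulus lies in $\mathbb R^2$ and ends on the real circle of a conic $z_1^2+z_2^2=r^2$ with $r>1$. This circle separates the conic, which shows why Lemma 4 adds the line at infinity.

## 2. THE COMPLEMENT OF A SECTION AND A FIBER

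*Proof of Theorem 1 (2).* The complement $X$ is a Lefschetz fibration over $D^2$ whose fiber $F$ has one boundary component. By (III), $X$ is $F\times D^2\cong H_{2g}$, where $g$ is the genus of $F$, with 2-handles attached along curves $c_i\times\{\theta_i\}\subset F\times S^1$. The angles $\theta_i$ are distinct, and each framing is one less than that given by $\partial_\theta$. By hypothesis no $c_i$ bounds a disk in $F$. By (I), it suffices to make these curves Legendrian, with $\partial_\theta$ giving the contact framing.

Fix a 1-form $\lambda$ on $F$ with $d\lambda>0$ and $\lambda|_{\partial F}>0$.

**Lemma 5.** *Let $c\subset\operatorname{int}F$ be a simple closed curve which bounds no disk. There are a closed 1-form $\eta$ supported in $\operatorname{int}F$ and a knot $K\subset\operatorname{int}F\times\mathbb R$ on which $dt+\eta$ vanishes and $\lambda$ is exact, such that $K$ is isotopic to $c\times\{0\}$ through knots nowhere tangent to $\partial_t$.*

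*Proof.* Orient $c$ so that $\int_c\lambda\ge0$. If $c$ is nonseparating, let $a$ be a parallel copy of $c$. Otherwise $c$ bounds a subsurface $\Sigma$ of positive genus, which lies on its left by Stokes' theorem; let $a$ be a nonseparating curve in $\Sigma$. Let $\eta$ be Poincaré dual to $a$ and supported in a thin annulus missing $c$.

The leaf $\tilde F$ of $dt+\eta=0$ containing $c\times\{0\}$ is an embedded surface transverse to $\partial_t$. It is the infinite cyclic cover of $F$ obtained by cutting along $a$. The component of $\tilde F\setminus(c\times\{0\})$ on the left of the curve has infinite $d\lambda$-area. In the first case it is a half-infinite chain of copies of $F\setminus a$, and in the second it contains the interior of the connected infinite cyclic cover of $\Sigma$.

This component therefore contains an embedded disk of area greater than $\int_c\lambda$. Within $\tilde F$, push a finger of the curve to this disk and across it. By Stokes' theorem the integral of $\lambda$ over the curve becomes negative. Stop when it is zero. □

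Take $\eta_i$ and $K_i$ for each $c_i$, and write $\lambda|_{K_i}=du_i$. Round the corners of $F\times D^2$ away from the supports and isotopies just chosen. For every $\varepsilon>0$, the Liouville form $\varepsilon\lambda+r^2d\theta$ induces a fillable contact form on the boundary. By (II) it defines the standard structure.

Choose bump functions $\rho_i(\theta)$ with disjoint supports and with $\rho_i=1$ near $\theta_i$. On $F\times S^1$, deform the contact form through
$$\alpha_s=d\theta+\varepsilon\lambda+s\sum_i\rho_i\eta_i,\qquad0\le s\le\delta.$$
Nothing changes near $\partial F\times S^1$, and
$$\alpha_s\wedge d\alpha_s=\varepsilon\,d\theta\wedge\Big(d\lambda-s\sum_i\rho_i'\,\lambda\wedge\eta_i\Big).$$
This is positive if $\delta>0$ is small, independently of $\varepsilon$. By Gray's theorem $\alpha_\delta$ also defines the standard structure, up to isotopy.

Fix $\delta$ so small that, in addition, the map $(p,t)\mapsto(p,\theta_i+\delta t)$ carries the $i$-th isotopy of Lemma 5 into an open slab around $F\times\{\theta_i\}$ on which $\rho_i=1$. On the image of $K_i$ we have
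$$\alpha_\delta=\delta(dt+\eta_i)+\varepsilon\lambda=\varepsilon\,du_i.$$
Subtract $\varepsilon u_i$ from the $\theta$-coordinate of this knot. For small $\varepsilon$ this is an isotopy within the slab, and the resulting knot is Legendrian.

The knots stay in disjoint slabs and are never tangent to $\partial_\theta$. So the isotopy preserves the link and its $\partial_\theta$-framing. At the end this is the contact framing, since $\alpha_\delta(\partial_\theta)=1$. Hence $X$ is Stein by (I). □

*Remark* 2. The hypothesis in (2) is necessary, because a Stein surface contains no smooth $(-1)$-sphere [GS, §11.4]. For instance, blowing up $S^2\times S^2$ away from a section and a fiber gives the complement $B^4\#\overline{\mathbb CP^2}$. Thus (2) covers every case in which its conclusion holds. The appeal to PALFs in [AO2] covers the case where all vanishing cycles are nonseparating.

*Remark* 3. The forms $\alpha_s$ are of Thurston–Winkelnkemper type [TW], and correcting $\lambda$ by a closed form is a well-known way to make a nonseparating curve Legendrian. For separating curves, the cyclic cover in Lemma 5 plays the part of folding in convex surface theory (cf. [H]).
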